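\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Areas of period subgroups]{Areas of period subgroups in quaternionic square complex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\fr}[1]{{\mathfrak{#1}}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\section{Introduction}

The area of a doubly periodic tiling of the plane by unit squares is the number of squares in a fundamental domain for its periods. We study the periodic tilings carried by the square complex groups $\Gamma_{p,l}$, and ask how small their area can be and how many of them have area below a given bound. We first recall these groups, which are due to Mozes \cite{moz} for $p,l\equiv1\pmod4$ and to Rattaggi \cite{rat} in general.

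Let $p,l$ be distinct odd primes and let $\bb H(\bb Z)=\bb Z+\bb Zi+\bb Zj+\bb Zk$ be the ring of integer quaternions, with norm $|x|^2=x\ovl x$. Isomorphisms $\bb H(\bb Z_q)\cong M_2(\bb Z_q)$, for $q=p,l$, give a homomorphism
$$\psi:\bb H(\bb Q)^\times\to PGL_2(\bb Q_p)\times PGL_2(\bb Q_l)$$
with kernel $\bb Q^\times$. Put
$$\tilde\Gamma=\{x\in\bb H(\bb Z)\,;\ |x|^2=p^rl^s,\ r,s\ge0,\ \ x\equiv1\text{ or }1+j+k\!\!\pmod 2\}$$
and $\Gamma=\Gamma_{p,l}=\psi(\tilde\Gamma)$. This group is torsion free, and it acts simply transitively on the vertices of the product $\Delta$ of the Bruhat--Tits trees at $p$ and $l$. Let $O$ be the vertex fixed by $PGL_2(\bb Z_p)\times PGL_2(\bb Z_l)$. The quaternions in $\tilde\Gamma$ whose norm is a power of $p$, or of $l$, give free subgroups $\Gamma_p$ and $\Gamma_l$. The word length $\ell(\gamma)$ in their standard generators is the distance from $O$ to $\gamma O$ in the 1-skeleton of $\Delta$.

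Call $c=c_1i+c_2j+c_3k$ \emph{primitive} if $c_1,c_2,c_3$ are integers with greatest common divisor $1$, and put
$$\Gamma_c=\psi(\tilde\Gamma\cap\bb Q(c)),\qquad n=|c|^2 .$$
Rattaggi and Robertson \cite[Sections 2, 3]{rr} showed that the maximal abelian subgroups of $\Gamma$ are the nontrivial groups $\Gamma_c$, that each determines $\pm c$, and that they are malnormal. One of rank two stabilizes a unique apartment of $\Delta$. It is called a \emph{period subgroup} if this apartment contains $O$, and it is always conjugate to a period subgroup. Their main result \cite[Proposition 3.6]{rr} states that a maximal abelian subgroup is a period subgroup if and only if
\begin{equation}\label{split}
\leg{-n}{p}=\leg{-n}{l}=1 .
\end{equation}
The proof obtains the periods from the pigeonhole principle and does not identify them.

We now describe our results, which make this criterion quantitative. The translations by which a period subgroup $\Gamma_0=\Gamma_c$ acts on its apartment form a lattice $L\subset\bb Z^2$. Define $\area(\Gamma_0)=[\bb Z^2:L]$. Let $N=N(\Gamma_0)$ be $n$ if $c\equiv j+k\pmod2$, and $4n$ otherwise. In Section~\ref{lattice} we find the rank of every $\Gamma_c$, identify $L$ with a lattice of relations in the class group of $\bb Z[\sqrt{-N}]$, and count conjugacy classes. The methods of that section are classical. The new results are the following three.

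First, every period subgroup satisfies
\begin{equation}\label{main}
N(\Gamma_0)<\exp\sqrt{2\area(\Gamma_0)\log p\log l}\,,
\end{equation}
and for every pair $(p,l)$ \emph{the ratio of the two sides has upper limit $1$} (Theorem~\ref{optimal}). The inequality is a short application of Minkowski's theorem. The work lies in showing that it cannot be improved by any constant factor.

Second, the number $\Pi(V)$ of period subgroups of area at most $V$ satisfies
$$\frac1{\sqrt2}-o(1)\le\frac{\log\Pi(V)}{\sqrt{V\log p\log l}}\le1+o(1)$$
(Theorem~\ref{count}). We have not been able to close the gap between these two constants. For the rhombic periods $(r,s),(r,-s)$ we do find the exact growth exponent, which is $1/2$ in terms of $p^rl^s$ (Theorem~\ref{rhombic}).

Third, $\Gamma$ always has a period subgroup of area at most $425\log p\log l$ (Theorem~\ref{small}). This replaces the bound $4(p+1)^2(l+1)^2$ in \cite[Corollary 3.13]{rr} by $425\log p\log l$.

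The closest work known to us concerns real places. Cusick \cite{cus} proved that a totally real cubic field of discriminant $D$ has regulator at least $\frac1{16}\log^2(D/4)$, and \eqref{main} is an analogue of this. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite[Section 4]{elmv} showed that, for prime $d$, a periodic torus orbit of discriminant $D$ in $PGL_d(\bb Z)\backslash PGL_d(\bb R)$ has volume $\gg(\log D)^{d-1}$, and they estimated the number of orbits of bounded volume. Our lower bound for $\Pi(V)$ follows their observation that orbits of small volume come in large packets.

We write $h(D)$ for the class number of the quadratic order of discriminant $D<0$. We use the bounds $|D|^{1/2-\eps}\ll h(D)\ll|D|^{1/2+\eps}$, the first of which is Siegel's theorem \cite{sie}. Implied constants may depend on $p$, $l$ and $\eps>0$, and $\eps$ may change from line to line.

\section{The period lattice}\label{lattice}

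The link between integer points on spheres and ideal classes goes back to Gauss, Venkov and Linnik. See \cite{emv}, where the action of a single split prime is described by quaternions. Here we set out the form that it takes for $\Gamma$.

Since $(j+k)^2=-2$, the set $\cl R=\bb Z+\bb Z(j+k)+2\bb H(\bb Z)$ is a ring. It is stable under $x\mapsto\ovl x$, and $\tilde\Gamma$ consists of the elements of $\cl R$ with norm of the form $p^rl^s$. For primitive $c$, put $\omega=c$ if $c\equiv j+k\pmod2$, and $\omega=2c$ otherwise. Then $\omega^2=-N$, the integer $N$ is even, and
$$\fr o:=\cl R\cap\bb Q(c)=\bb Z[\omega]$$
is the quadratic order of discriminant $-4N$. Condition \eqref{split} is unchanged if $n$ is replaced by $N$.

\begin{lemma}\label{gauss}
The number of pairs $\pm c$ with a given value of $N$ is $\kappa(N)h(-4N)$, where
$$\kappa(N)=\begin{cases}
3&\text{if }N\equiv4\pmod{16},\\
2&\text{if }N\equiv2\ (\mathrm{mod}\ 4),\ N\equiv8\ (\mathrm{mod}\ 16)\text{ or }N\equiv12\ (\mathrm{mod}\ 32),\\
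0&\text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
The cases $n=1,3$ are checked directly, using $h(-16)=1$ and $h(-48)=2$. For other $n$, Gauss's theorem \cite[Chapter 4]{gro} gives the number of primitive $c$ of norm $n$. It is $12h(-4n)$ if $n\equiv1,2\pmod4$, it is $24h(-n)$ if $n\equiv3\pmod8$, and it is zero otherwise. By \cite[Corollary 7.28]{cox}, $h(-16n)$ equals $2h(-4n)$ in the first case and $6h(-n)$ in the second. The congruence $c\equiv j+k\pmod 2$ forces $n\equiv2\pmod4$, and then it holds for exactly one third of the $c$, by cyclic permutation of the coordinates. The formula follows.
\end{proof}

Suppose that \eqref{split} holds. For $q=p,l$ choose $\theta_q\in\bb Z_q^\times$ with $\theta_q^2=-N$. For nonzero $\xi=x+u\omega\in\bb Q(c)$, define
$$t_q(\xi)=\ord_q(x+u\theta_q)-\ord_q(x-u\theta_q),\qquad t(\xi)=(t_p(\xi),t_l(\xi)).$$
Let $\fr p$ and $\fr l$ be the prime ideals of $\fr o$ given by the conditions $p\mid x+u\theta_p$ and $l\mid x+u\theta_l$. They are invertible, with $\fr p\ovl{\fr p}=p\fr o$ and $\fr l\ovl{\fr l}=l\fr o$. Changing the sign of $\theta_q$ changes the sign of $t_q$.

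\begin{proposition}\label{structure}
Let $c$ be primitive.
\begin{itemize}
\item[(a)] The group $\Gamma_c$ is free abelian. Its rank is the number of primes $q\in\{p,l\}$ such that $-n$ is a square in $\bb Q_q$.
\item[(b)] If \eqref{split} holds, then $\Gamma_c$ is a period subgroup, $\psi(\xi)\in\Gamma_c$ translates its apartment by $t(\xi)$, and
$$L=\{(a,b)\in\bb Z^2\,;\ [\fr p]^a[\fr l]^b=1\text{ in }\Pic(\fr o)\}.$$
\item[(c)] The period subgroups with a given $N$ satisfying \eqref{split} number $\kappa(N)h(-4N)$, and they fall into exactly $\kappa(N)\,[\Pic(\fr o):\langle[\fr p],[\fr l]\rangle]$ conjugacy classes.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We have $\Gamma_c\cong\fr o[1/pl]^\times/\bb Z[1/pl]^\times$. The ring $\fr o[1/pl]$ has finite index in the ring of $\{p,l\}$-integers of $\bb Q(c)$. By Dirichlet's unit theorem, its unit group is finitely generated, of rank equal to the number of primes of $\bb Q(c)$ above $p$ and $l$. Subtract $2$, and recall that $\Gamma$ is torsion free.

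(b) The image of $\omega$ in $M_2(\bb Z_q)$ has eigenvalues $\pm\theta_q$, which are distinct modulo $q$. It can therefore be diagonalized by $GL_2(\bb Z_q)$. Thus there is a line through the base vertex of the tree at $q$ which each $\psi(\xi)$ translates by $t_q(\xi)$. The product of the two lines is an apartment containing $O$, and $\Gamma_c$ has rank two by (a).

If $\xi\in\fr o\cap\tilde\Gamma$, then $\xi\fr o=\fr p^{a_1}\ovl{\fr p}^{a_2}\fr l^{b_1}\ovl{\fr l}^{b_2}$ with $t(\xi)=(a_1-a_2,b_1-b_2)$. So $t(\xi)$ is a relation between $[\fr p]$ and $[\fr l]$. Conversely, any relation can be written in this way with nonnegative exponents. A generator of the resulting principal ideal lies in $\fr o\cap\tilde\Gamma$.

(c) The first count is Lemma~\ref{gauss}. Let $y\in\tilde\Gamma$, and let $\omega'$, $N'$ belong to the group $\psi(y)\Gamma_c\psi(y)^{-1}$. Then $y\omega\ovl y\in\cl R$ is an integer multiple of $\omega'$, so $N'$ divides $|y|^4N$. For period subgroups $N$ and $N'$ are prime to $pl$, so $N=N'$ by symmetry.

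Now $\gamma^{-1}\Gamma_c\gamma$ is a period subgroup exactly when $\gamma O$ lies in the apartment of $\Gamma_c$. By malnormality, two elements $\gamma$ give the same subgroup exactly when the vertices $\gamma O$ are in one $\Gamma_c$-orbit. Hence the conjugacy class of $\Gamma_c$ contains $\area(\Gamma_c)$ period subgroups. By (b), this is the order of $\langle[\fr p],[\fr l]\rangle$.
\end{proof}

For $v=(a,b)\in\bb R^2$ put $\|v\|=|a|\log p+|b|\log l$.

\begin{lemma}\label{prim}
Let $\Gamma_c$ be a period subgroup and let $v\in L-\{0\}$. Up to sign, there is a unique $\xi_v=x+u\omega\in\fr o\cap\tilde\Gamma$ which is divisible by neither $p$ nor $l$ and has $t(\xi_v)=v$. It satisfies
$$x^2+Nu^2=\exp\|v\|,\qquad u\ne0,\qquad\gcd(u,\exp\|v\|)=1 .$$
In particular $N<\exp\|v\|$.
\end{lemma}

\begin{proof}
Take any element of $\fr o\cap\tilde\Gamma$ with translation $v$, and divide it by $p$ and $l$ as often as possible. Then $x\pm u\theta_q$ are not both divisible by $q$, so $\ord_q|\xi_v|^2=|t_q(\xi_v)|$. This gives the norm. Two such elements have the same norm and, as the action is free, the same image in $\Gamma$. So they agree up to sign. If $u=0$ then $v=0$. A prime dividing both $u$ and the norm would divide $x$, hence $\xi_v$. Finally $x\neq0$, because $N$ is even and the norm is odd.
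\end{proof}

\begin{example}
For $\Gamma_{3,5}$, the values $n=2,50,126,6$ are treated separately in \cite[Examples 3.8--3.10, 3.12]{rr}. Proposition~\ref{structure}(a) gives the ranks $1,1,2,1$ at once.
\end{example}

\section{The area of a period subgroup}

Write
$$E(V)=\exp\sqrt{2V\log p\log l}\,.$$
We construct period subgroups for which $N$ is nearly $E(\area)$. The device of using a polynomial identity to force relations between prescribed prime ideals was applied to real quadratic fields by Yamamoto \cite{yam}. In an imaginary field the norms involved must also be carefully balanced, and for $\Gamma$ there is a further condition at the prime $2$.

We use the following standard consequence of the irrationality of $\log p/\log l$. Let $f\ge1$ be an integer and let $I\subset(0,\infty)$ be a nonempty open interval. Then the positive multiples $a$ of $f$, for which $l^b/p^a\in I$ for some positive multiple $b$ of $f$, form an infinite sequence with bounded gaps. This is the minimality of an irrational rotation of the circle.

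\begin{lemma}\label{family}
Let $0<\delta<10^{-3}$. There are period subgroups $H_1,H_2,\dots$ and numbers $M_m\to\infty$, with $M_{m+1}/M_m$ bounded, such that
$$N(H_m)>(1-242\delta)M_m,\qquad E(\area(H_m))\le\exp(2\delta)M_m .$$
\end{lemma}

\begin{proof}
Choose $g\in\{3,5,11\}$ prime to $pl$, and note that $g^2\equiv9\pmod{16}$. Fix positive integers $a_0,b_0$ with
$$p^{a_0}\equiv l^{b_0}\equiv1\pmod{32g},\qquad 1<l^{b_0}/p^{a_0}<1+\delta .$$
Let $a>a_0$ and $b$ be positive multiples of $4$ with $\delta<l^b/p^a<2\delta$. Put
\begin{gather*}
P=p^a,\qquad Q=l^b,\qquad P'=p^{a-a_0}l^{b_0},\qquad w=\frac{P'-P}{4g},\\
x=w-gQ,\qquad y=w+gQ,\qquad N=PQ-x^2 .
\end{gather*}
Then $w\in8\bb Z$. Since $y^2-x^2=Q(P'-P)$, we have
\begin{equation}\label{two}
x^2+N=PQ,\qquad y^2+N=P'Q .
\end{equation}

We check the size of $N$ first. We have $0<w<\delta P<Q$, so $|x|<gQ$ and $x^2<2g^2\delta PQ\le242\delta PQ$. Thus $N>(1-242\delta)PQ>0$.

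Next, $P\equiv Q\equiv1\pmod{16}$ and $x\equiv-g\pmod8$. Hence $N\equiv1-g^2\equiv8\pmod{16}$, and by Lemma~\ref{gauss} some primitive $c$ has this value of $N$. Since $p\mid w$ and $l\mid P'$,
$$y\equiv-x\equiv gQ\not\equiv0\pmod p,\qquad 4gy\equiv4gx\equiv-P\not\equiv0\pmod l .$$
So $-N\equiv x^2$ is a nonzero square modulo $p$ and modulo $l$, and $\Gamma_c$ is a period subgroup.

Choose $\theta_q\equiv-x\pmod q$ for $q=p,l$. By \eqref{two} and the last congruences, $x+\omega$ and $y+\omega$ lie in $\tilde\Gamma$, and
$$t(x+\omega)=(a,b),\qquad t(y+\omega)=(a_0-a,\,b+b_0).$$
These vectors span a sublattice of $L$ of index $2ab+ab_0-ba_0>0$ in $\bb Z^2$.

Put $\alpha=a\log p$, $\beta=b\log l$, $\alpha_0=a_0\log p$ and $\beta_0=b_0\log l$. Then $0<\beta_0-\alpha_0<\delta$ and $0<\alpha-\beta<\log(1/\delta)$. Therefore
\begin{align*}
2\area(\Gamma_c)\log p\log l&\le4\alpha\beta+2\alpha(\beta_0-\alpha_0)+2\alpha_0(\alpha-\beta)\\
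&\le(\alpha+\beta)^2+2\delta(\alpha+\beta)+2\alpha_0\log(1/\delta).
\end{align*}
For large $a$ this is at most $(\alpha+\beta+2\delta)^2$, which says that $E(\area(\Gamma_c))\le\exp(2\delta)PQ$. Let $H_m$ and $M_m$ be the groups $\Gamma_c$ and the numbers $PQ$, as $a$ runs through its large permitted values. These values have bounded gaps and $\delta P^2<PQ<2\delta P^2$, so $M_{m+1}/M_m$ is bounded.
\end{proof}

\begin{theorem}\label{optimal}
Every period subgroup $\Gamma_0$ satisfies $N(\Gamma_0)<E(\area(\Gamma_0))$. Moreover, for every pair of distinct odd primes $p,l$,
$$\limsup_{\area(\Gamma_0)\to\infty}\ \frac{N(\Gamma_0)}{E(\area(\Gamma_0))}=1 .$$
\end{theorem}

\begin{proof}
The closed rhombus $\|v\|\le\rho$ has area $2\rho^2/(\log p\log l)$. For $\rho=\log E(\area(\Gamma_0))$ this equals $4[\bb Z^2:L]$. By Minkowski's theorem the rhombus contains a nonzero $v\in L$, and Lemma~\ref{prim} gives the inequality.

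For the groups $H_m$ of Lemma~\ref{family} the ratio exceeds $(1-242\delta)\exp(-2\delta)$. Their areas tend to infinity, by the inequality just proved. Now let $\delta\to0$.
\end{proof}

The version of the inequality for a single split prime is well known; see for instance \cite[Lemma 1]{ekn}.

\section{Counting period subgroups}

For $v,w\in\bb Z^2$, let $F(v,w)$ be the number of period subgroups whose lattice $L$ contains $v$ and $w$, for some choice of the signs of $\theta_p,\theta_l$. We recall the divisor bound: a nonzero integer $m$ has $O(|m|^\eps)$ divisors. The first estimate in the next proof is of a kind familiar from work on the divisibility of class numbers, such as \cite{sou}.

\begin{lemma}\label{pairs}
Let $v,w$ be linearly independent, and let $M=\exp\|v\|\le M'=\exp\|w\|$. Then
$$F(v,w)\ll\min\bigl(M,(MM')^{1/3}\bigr)^{1+\eps}.$$
\end{lemma}

\begin{proof}
For a subgroup counted by $F(v,w)$, write $\xi_v=x+u\omega$ and $\xi_w=y+u'\omega$ with $u,u'\ge1$. Then
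$$x^2+Nu^2=M,\qquad y^2+Nu'^2=M'.$$
Let $S(X)$ be the number of values $N\in(X/2,X]$ that occur. By Lemma~\ref{gauss},
\begin{equation}\label{dyadic}
F(v,w)\ll M^\eps\sum_X\sqrt X\,S(X),
\end{equation}
where $X$ runs over the powers of $2$ up to $2M$. Note that $x$ and $u$ determine $N$.

We have $u\le\sqrt{2M/X}$. Fix $u$. Since $x^2\equiv M\pmod{u^2}$ and $\gcd(u,M)=1$, the integer $|x|$ lies in one of $O(M^\eps)$ classes modulo $u^2$. Also $0\le\sqrt M-|x|\le Xu^2/\sqrt M$. This leaves $O(M^\eps(1+X/\sqrt M))$ values of $x$. Hence
\begin{equation}\label{first}
\sqrt X\,S(X)\ll M^\eps(\sqrt M+X).
\end{equation}
In particular $F(v,w)\ll M^{1+\eps}$, which proves the lemma when $M'\ge M^2$.

Suppose that $M'<M^2$. Eliminating $N$ gives
\begin{equation}\label{factor}
(uy-u'x)(uy+u'x)=u^2M'-u'^2M .
\end{equation}
If this were zero, $\xi_w$ would be a rational multiple of $\xi_v$ or of $\ovl{\xi_v}$, and so $w=\pm v$. Thus it is nonzero, and each pair $(u,u')$ allows $O(M^\eps)$ values of $x$. There are $O(\sqrt{MM'}/X)$ such pairs, so
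\begin{equation}\label{second}
\sqrt X\,S(X)\ll M^\eps\sqrt{MM'/X}.
\end{equation}
In \eqref{dyadic}, use \eqref{first} for $X\le(MM')^{1/3}$ and \eqref{second} for larger $X$. Since $\sqrt M\le(MM')^{1/3}$, each term is $O(M^\eps(MM')^{1/3})$.
\end{proof}

\begin{theorem}\label{count}
Let $\sigma=\sqrt{V\log p\log l}$. As $V\to\infty$, the number $\Pi(V)$ of period subgroups of area at most $V$ satisfies
$$\exp\bigl((2^{-1/2}-o(1))\sigma\bigr)\le\Pi(V)\le\exp\bigl((1+o(1))\sigma\bigr).$$
The same bounds hold for the number of their conjugacy classes.
\end{theorem}

\begin{proof}
Fix $\delta$ in Lemma~\ref{family}, and let $m$ be the largest index with $\exp(2\delta)M_m\le E(V)$. Then $\area(H_m)\le V$ and $N(H_m)\gg E(V)=\exp(\sqrt2\,\sigma)$. By Proposition~\ref{structure}, there are at least $2h(-4N(H_m))$ period subgroups with the same $N$, and all have the same area. Siegel's theorem gives the lower bound.

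There are at most $V^2$ lattices $L\subset\bb Z^2$ of index at most $V$. Given one, let $v,w\in L$ realize its successive minima $\lambda_1\le\lambda_2$ for $\|\cdot\|$. Minkowski's second theorem gives $\lambda_1\lambda_2\le2\sigma^2$. If $\lambda_2\ge2\lambda_1$, it follows that $\lambda_1\le\sigma$. Otherwise
$$\Bigl(\frac{\lambda_1+\lambda_2}3\Bigr)^2=\frac{\lambda_1\lambda_2}2+\frac{(2\lambda_2-\lambda_1)(\lambda_2-2\lambda_1)}{18}\le\sigma^2 .$$
In both cases Lemma~\ref{pairs} gives $F(v,w)\ll\exp((1+\eps)\sigma)$, and the upper bound follows. Finally, each conjugacy class contains at most $V$ period subgroups, by the proof of Proposition~\ref{structure}(c).
\end{proof}

\section{Rhombic period lattices}

The lattice spanned by $(r,s)$ and $(r,-s)$ has index $2rs$ and contains $(2r,0)$ and $(0,2s)$. It does not depend on the signs of the coordinates. A single identity produces subgroups with these periods.

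\begin{lemma}\label{identity}
Let $r,s\ge1$, and let $m<m'$ be the numbers $p^r,l^s$ in increasing order. Suppose that $m'<9m$, $m'\equiv m\pmod8$ and $3\nmid m'$, and that
$$\nu:=\frac{(m'-m)(9m-m')}{64}=4^en\quad\text{with }e\ge0,\ n\equiv2\pmod4 .$$
Then primitive $c$ of norm $n$ exist. For each of them, $\Gamma_c$ is a period subgroup with $(r,s),(r,-s)\in L$.
\end{lemma}

\begin{proof}
Existence follows from Lemma~\ref{gauss}. We have $-64\nu\equiv m'^2$ modulo the prime dividing $m$, and $-64\nu\equiv9m^2$ modulo the prime dividing $m'$. The latter prime is not $3$, so \eqref{split} holds. Put $d=(m'-m)/8$, so that $\nu=d(m-d)$. The elements
$$\xi=m-2d+2^{e+1}c,\qquad\eta=m+2d+2^{e+1}c$$
of $\fr o$ have norms $m^2$ and $mm'$, and neither is divisible by $p$ or $l$. By Lemma~\ref{prim}, $t(\eta)=(\pm r,\pm s)$, while $t(\xi)$ is $(\pm2r,0)$ or $(0,\pm2s)$. In every case these two vectors span the required lattice.
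\end{proof}

The hypotheses at the prime $2$ hold whenever $\ord_2(m'-m)$ is even and at least $4$. For then $\ord_2(9m-m')=3$, and $\ord_2\nu=\ord_2(m'-m)-3$ is odd. Note also that if $\ord_2(p^r-l^s)\ge4$, then doubling $r$ and $s$ raises this valuation by exactly $1$.

For rhombic periods Lemma~\ref{pairs} gives the exponent $2/3$. We now find the true exponent.

\begin{theorem}\label{rhombic}
Let $r,s\ge1$, $v=(r,s)$, $w=(r,-s)$ and $M=p^rl^s$. Then $F(v,w)\ll M^{1/2+\eps}$. There is an infinite sequence of pairs $(r,s)$ along which $F(v,w)\gg M^{1/2-\eps}$.
\end{theorem}

\begin{proof}
Put $P=p^r$ and $Q=l^s$. For a subgroup counted by $F(v,w)$, write
$$\xi_v=x+fu\omega,\qquad\xi_w=y+fu'\omega,\qquad\gcd(u,u')=1,\quad f\ge1,$$
and put $N_1=f^2N<M$. By Lemma~\ref{prim}, $f$ is prime to $pl$. By Lemma~\ref{gauss} and the divisor bound, each value of $N_1$ comes from $O(N_1^{1/2+\eps})$ subgroups. So it is enough to show that $O(M^\eps\sqrt{M/X})$ values of $N_1$ occur in $(X/2,X]$.

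Comparing translations and norms, we find $\xi_v\xi_w=\pm Q\,\xi_{(2r,0)}$ and $\xi_v\ovl{\xi_w}=\pm P\,\xi_{(0,2s)}$. The coefficients of $\omega$ give
$$uy+u'x=Qz,\qquad uy-u'x=Pz',$$
where, by Lemma~\ref{prim}, $z$ and $z'$ are nonzero integers with
$$p\nmid z,\qquad N_1z^2\le P^2,\qquad N_1z'^2\le Q^2 .$$
As in \eqref{factor}, $u^2y^2-u'^2x^2=(u^2-u'^2)M$. Hence $(u-u')(u+u')=zz'$, and there are nonzero integers $e_1,\dots,e_4$ with
$$u-u'=e_1e_2,\qquad u+u'=e_3e_4,\qquad z=e_1e_3,\qquad z'=e_2e_4 .$$
Thus $2uy=Qe_1e_3+Pe_2e_4$ and $2u'x=Qe_1e_3-Pe_2e_4$. Multiply these equations by $e_2$ or $e_1$, and substitute $e_1e_2=2u-e_3e_4=e_3e_4-2u'$. This gives
\begin{align*}
2u(ye_2-Qe_3)&=-2u'(xe_2+Qe_3)=e_4(Pe_2^2-Qe_3^2),\\
2u(ye_1-Pe_4)&=\phantom{-}2u'(xe_1-Pe_4)=e_3(Qe_1^2-Pe_4^2).
\end{align*}
Since $e_3$ and $e_4$ divide $u+u'$, they are prime to $u$ and to $u'$. Therefore $u$ and $u'$ divide both $Pe_2^2-Qe_3^2$ and $Qe_1^2-Pe_4^2$. These two integers are nonzero, because $p\nmid e_1e_3$.

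Now $|e_1e_2e_3e_4|=|zz'|\le2M/X$. So one of the pairs $(e_2,e_3)$, $(e_1,e_4)$ has product at most $\sqrt{2M/X}$ in absolute value. There are $O(M^\eps\sqrt{M/X})$ choices for that pair. Each leaves $O(M^\eps)$ choices for $(u,u')$. The factorization of the nonzero integer $(u^2-u'^2)M$ then leaves $O(M^\eps)$ choices for $x$, and $x,u$ determine $N_1$. This proves the upper bound.

For the lower bound, assume by symmetry that $p<l$. For one of $(r,s)=(4,4)$ and $(8,8)$, the valuation $\mu=\ord_2(l^s-p^r)$ is even and at least $4$. It does not change when multiples of $2^\mu$ are added to $r$ and $s$. As $\log p/\log l$ is irrational, infinitely many of the resulting pairs satisfy $2<l^s/p^r<3$. For these, Lemma~\ref{identity} applies with $\nu\gg M$ and with $e$ fixed, so $n\gg M$. Lemma~\ref{gauss} and Siegel's theorem complete the proof.
\end{proof}

The same construction gives small period subgroups, uniformly in $p$ and $l$.

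\begin{theorem}\label{small}
For any distinct odd primes $p,l$, there is a period subgroup $\Gamma_0$ with
$$\area(\Gamma_0)\le425\log p\log l .$$
It can be chosen to contain nontrivial elements $a\in\Gamma_p$ and $b\in\Gamma_l$ with $\ell(a)\le31\log l$ and $\ell(b)\le31\log p$.
\end{theorem}

\begin{proof}
Assume that $p<l$, and put $W=8\log p\log l/\log3$. The pairs $(r,s)\in\bb Z^2$ with $p^r\equiv l^s\pmod{16}$ form a lattice of index at most $8$. The parallelogram
$$|r\log p-s\log l|\le\log3,\qquad|r\log p+s\log l|\le2W$$
has area $32$. By Minkowski's theorem it contains a nonzero point $(r_0,s_0)$ of that lattice. The first inequality rules out $r_0s_0\le0$, except possibly for $p=3$ and $(r_0,s_0)=(\pm1,0)$, and these points violate the congruence. We may therefore take $r_0,s_0\ge1$. Then $1/3<l^{s_0}/p^{r_0}<3$, and
$$r_0s_0\le\frac{W^2}{\log p\log l},\qquad r_0\log p,\ s_0\log l\le W+\tfrac12\log3 .$$

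Let $(r,s)$ be whichever of $(r_0,s_0)$ and $(2r_0,2s_0)$ makes $\ord_2(p^r-l^s)$ even. All hypotheses of Lemma~\ref{identity} then hold, unless $m'=3^r$. In that case $r\ge3$, since $m'-m\ge16$, and we replace $r$ by $r-2$. This turns $(m,m')$ into $(m'/9,m)$ and $\nu$ into $\nu/9$, after which all the hypotheses hold.

We obtain a period subgroup whose lattice contains $(r,\pm s)$, with $r\le2r_0$ and $s\le2s_0$. Its area is at most
$$8r_0s_0\le\frac{512}{(\log3)^2}\log p\log l<425\log p\log l .$$
Take $a=\psi(\xi_{(2r,0)})$ and $b=\psi(\xi_{(0,2s)})$. Then
$$\ell(a)\le4r_0\le\frac{32\log l}{\log3}+2\le31\log l ,$$
and in the same way $\ell(b)\le31\log p$.
\end{proof}

\begin{example}
Let $\Gamma=\Gamma_{3,5}$ and $r=s=2$. Then $\nu=n=14$. For $c=3i+j-2k$ we recover the period subgroup of \cite[Example 3.8]{rr}, which has $N=56$. Its area divides $8$ by Lemma~\ref{identity}, and exceeds $4$ by Theorem~\ref{optimal}, as $E(4)<44$. So the area is $8$. Since $h(-224)=8$, there are $16$ period subgroups with $N=56$, and they form two conjugacy classes.
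\end{example}

\begin{example}
No bound on the least area is independent of $l$. Fix $p$ and an integer $B\ge1$. Choose a prime $l$ which is congruent to $-1$ modulo $8$ and modulo every odd prime up to $p^B$. By quadratic reciprocity, $\leg{-N}{l}=-1$ for $1\le N\le p^B$. A period subgroup of area $V$ has $(V,0)\in L$, so $N<p^V$ by Lemma~\ref{prim}. Hence every period subgroup of $\Gamma_{p,l}$ has area greater than $B$.
\end{example}

Another way to look for small areas is to take the least possible $N$ and bound the area by $h(-4N)$. A zero-free half-plane $\Re s>1-\eta$ for Dirichlet $L$-functions leads in this way to a bound of the shape $(\log pl)^{1/(2\eta)+o(1)}$. See \cite{fsw} for recent work on such half-planes and small split primes. Theorem~\ref{small} makes no use of $L$-functions. It is at least as strong as the bound this method would give with $\eta=1/4$, and for fixed $p$ it is as strong as the bound it gives under the generalized Riemann hypothesis.

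We end with the promised improvement of \cite[Corollary 3.13]{rr}. The question of when one can take $r=1$ is studied in \cite{rat2}.

\begin{corollary}
Let $p,l$ be distinct odd primes. For some integer $r$ with $1\le r\le425\log p\log l$, there are commuting quaternions $x,y\in\tilde\Gamma$ of norms $p^r$ and $l^r$. Neither is divisible by $p$ or $l$, and their common value of $n$ satisfies \eqref{split}.
\end{corollary}

\begin{proof}
Let $r$ be the area of the subgroup in Theorem~\ref{small}. Then $r\bb Z^2\subset L$, so we may take $x=\xi_{(r,0)}$ and $y=\xi_{(0,r)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{cus} T. W. Cusick, Lower bounds for regulators, in \emph{Number Theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984, 63--73.

\bibitem{elmv} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, Distribution of periodic torus orbits on homogeneous spaces, \emph{Duke Math. J.} 148 (2009), 119--174.

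\bibitem{emv} J. S. Ellenberg, Ph. Michel and A. Venkatesh, Linnik's ergodic method and the distribution of integer points on spheres, arXiv:1001.0897.

\bibitem{ekn} A.-S. Elsenhans, J. Kl\"uners and F. Nicolae, Imaginary quadratic number fields with class groups of small exponent, arXiv:1803.02056.

\bibitem{fsw} C. Frei, E. Sofos and M. Widmer, Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields, arXiv:2610.18491.

\bibitem{gro} E. Grosswald, \emph{Representations of integers as sums of squares}, Springer, New York, 1985.

\bibitem{moz} S. Mozes, Actions of Cartan subgroups, \emph{Israel J. Math.} 90 (1995), 253--294.

\bibitem{rat} D. Rattaggi, \emph{Computations in groups acting on a product of trees: normal subgroup structures and quaternion lattices}, Ph.D. thesis, ETH Z\"urich, 2004.

\bibitem{rat2} D. Rattaggi, On infinite groups generated by two quaternions, arXiv:math/0502512.

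\bibitem{rr} D. Rattaggi and G. Robertson, Abelian subgroup structure of square complex groups and arithmetic of quaternions, \emph{J. Algebra} 286 (2005), 57--68; arXiv:math/0501122.

\bibitem{sie} C. L. Siegel, \"Uber die Classenzahl quadratischer Zahlk\"orper, \emph{Acta Arith.} 1 (1935), 83--86.

\bibitem{sou} K. Soundararajan, Divisibility of class numbers of imaginary quadratic fields, \emph{J. London Math. Soc.} (2) 61 (2000), 681--690.

\bibitem{yam} Y. Yamamoto, Real quadratic number fields with large fundamental units, \emph{Osaka J. Math.} 8 (1971), 261--270.

\end{thebibliography}

\end{document}
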